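# The Dax invariant for arcs and circles: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Kosanović's formulae for the Dax homomorphism, and of her computation of $\pi_{d-3}$ of the space of embedded circles in a $d$-manifold. We also prove, for all $d\ge4$, the Dax isomorphism for arcs on which that computation rests. Beyond elementary algebraic topology, only transversality and isotopy extension are used.

## 1. Introduction

In a manifold of dimension $d\ge4$ homotopic embedded curves are isotopic, but families of curves can be knotted once they have $d-3$ parameters. Kosanović [K1] determined the corresponding homotopy group for circles, and found formulae for computing it, both for arcs and for circles. See [K2] for a survey.

This note reproves those results. The statements, recalled below with their labels from [K1], are not new. The original treatment relies on Dax's theory of embeddings in the metastable range [D] and on Smale's classification of immersed curves [S]. We use neither, and every statement below is proved here.

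### 1.1. Arcs

Let $X$ be a connected oriented smooth $d$-manifold, $d\geq3$, with distinct points $x_\pm\in\partial X$, and put $\pi=\pi_1(X,x_-)$. Let
$$\mathcal E=\operatorname{Emb}_\partial([0,1],X)\subset\mathcal M$$
be the spaces of embedded and of all smooth neat arcs from $x_-$ to $x_+$. Here *neat* means meeting $\partial X$ only at the endpoints, and transversely. Fix $u\in\mathcal E$. The map $p_u(K)=K\cdot u^{-1}$ is a weak equivalence $\mathcal M\to\Omega X$.

A generic family $F_z\in\mathcal M$ with $d-2$ parameters consists of immersions and has finitely many double points $F_z(t_1)=F_z(t_2)$, $t_1<t_2$. Each has a *loop* $[F_z|_{[0,t_1]}\cdot F_z|_{[0,t_2]}^{-1}]\in\pi$. It also has a *sign*, that of
$$\det\big(\partial_zF_z(t_1)-\partial_zF_z(t_2),\ \dot F_z(t_1),\ \dot F_z(t_2)\big).\tag{1}$$
This is the intersection sign of the first sheet of the track $(z,t)\mapsto(z,F_z(t))$ with the second. The signed sum of the nontrivial loops is $\operatorname{Dax}(F)\in\mathbb Z[\pi\smallsetminus1]$. Applied to spheres of arcs, it defines
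$$\operatorname{dax}_u\colon\ \pi_{d-1}X\cong\pi_{d-2}(\mathcal M,u)\longrightarrow\mathbb Z[\pi\smallsetminus1].$$

**Theorem 1.1** ([D], [G], [KT]). *For $d\ge4$ the map $\operatorname{Dax}\colon\pi_{d-2}(\mathcal M,\mathcal E,u)\to\mathbb Z[\pi\smallsetminus1]$ is an isomorphism. Its inverse $\mathfrak r$ gives a central extension*
$$\mathbb Z[\pi\smallsetminus1]\big/\operatorname{dax}_u(\pi_{d-1}X)\ \overset{\partial\mathfrak r}{\rightarrowtail}\ \pi_{d-3}(\mathcal E,u)\ \overset{p_u}{\twoheadrightarrow}\ \pi_{d-2}X.$$

The finger move family along $g$ in [K1] has Dax invariant $g$, so it represents our $\mathfrak r(g)$. The inverse of $\partial\mathfrak r$ on $\ker p_u$ is also written $\operatorname{Dax}$.

Kosanović and Teichner [KT] derive Theorem 1.1 from Dax's bordism theorem. For $d=4$, Gabai [G] gave a self-contained proof that expresses loops through explicit spinning families. Like him, we split a family into pieces with one double point each. We regard these as meridians of the discriminant $\mathcal M\smallsetminus\mathcal E$, in the spirit of Vassiliev [V]. The simplification is Lemma 3.3, which compares any two meridians directly by path lifting. No spinning construction, Whitney move or framed guiding arc is needed.

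Put $\operatorname{dax}=\operatorname{dax}_{u_-}$, where $u_-$ is a short boundary-parallel arc from $x_-$ to a nearby point $x_-'$. Lift paths and spheres to the universal cover $\tilde X$, starting from a fixed lift $\tilde x_-$, and let $\langle\,,\rangle$ denote intersection numbers there. For a $(d-1)$-sphere $A$, pushed into the interior, and a path $\gamma$, the reduced equivariant intersection pairings are
$$\bar\lambda(A,\gamma)=\sum_{h\ne1}\langle A,h\gamma\rangle\,h,\qquad \bar\lambda(\gamma,A)=\sum_{h\ne1}\langle\gamma,hA\rangle\,h=(-1)^{d-1}\,\overline{\bar\lambda(A,\gamma)},$$
where $\bar h=h^{-1}$. Write $\mathbf u\in\pi_1(X,\partial X)$ for the class of $u$, and $gu$ for an arc in $\mathcal E$ homotopic to $g\cdot u$.

**Theorem A** ([K1]). *Let $d\ge3$, $a\in\pi_{d-1}X$ and $g\in\pi$. Then*

- (I) $\operatorname{dax}_u(a)=\operatorname{dax}(a)+\bar\lambda(a,\mathbf u)$,
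- (II) $\operatorname{dax}(ga)=g\operatorname{dax}(a)\bar g-\bar\lambda(ga,g)+\bar\lambda(g,ga)$.

**Corollary B** ([K1]). *The following hold, where in (i) and (v) the class $a$ is assumed to have an embedded representative.*

- (i) $\operatorname{dax}_u(a)=\bar\lambda(a,\mathbf u)$.
- (ii) $\operatorname{dax}_{gu}(a)-\operatorname{dax}_u(a)=\bar\lambda(a,g\mathbf u)-\bar\lambda(a,\mathbf u)$.
- (iii) $\operatorname{dax}_{gu}(ga)-g\operatorname{dax}_u(a)\bar g=\bar\lambda(g,ga)$.
- (iv) $\operatorname{dax}_u(ga)-g\operatorname{dax}_u(a)\bar g=\bar\lambda(ga,\mathbf u)-\bar\lambda(ga,g\mathbf u)+\bar\lambda(g,ga)$.
- (v) $\operatorname{dax}_u(ga)=\bar\lambda(ga,\mathbf u)-\bar\lambda(ga,g)+\bar\lambda(g,ga)$.

In [K1], (I) and (II) are separate counts on specially prepared families of immersions. Here both follow from one identity for continuous paths in $\tilde X$, Lemma 3.1. It is an analogue of Turaev's product formula for self-intersections of loops on surfaces [T]. To allow continuous paths we read $\operatorname{Dax}$ as an intersection number with a diagonal, as Cha [Ch] does for $d=4$.

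### 1.2. Circles

Let $N$ be a connected oriented $d$-manifold (for nonorientable $N$ see Remark 4.1). Fix $e\in S^1$, and for a loop $s$ write $\mathbf s\in\pi_1(N,s(e))$ for its class. When $s$ is embedded, choose a coordinate ball $\mathbb D^d$ about $s(e)$ that $s$ meets in the first axis. Then $s$ restricts to a neat arc $u$ in $X=N\smallsetminus\operatorname{int}\mathbb D^d$.

**Theorem C** ([K1]). *Let $d\ge4$.*

(I) *The components of $\operatorname{Imm}(S^1,N)$ correspond to the conjugacy classes of $\pi_1N$. For an immersion $s$ and $1\le n\le d-3$ there is an extension*
$$\pi_{n+1}N/\langle a-\mathbf sa\rangle\ \rightarrowtail\ \pi_n(\operatorname{Imm}(S^1,N),s)\ \twoheadrightarrow\ \{b\in\pi_nN\mid b=\mathbf sb\},$$
*which splits when $\mathbf s=1$.*

(II) *The inclusion $\iota\colon\operatorname{Emb}(S^1,N)\to\operatorname{Imm}(S^1,N)$ is bijective on $\pi_n$ for $n\le d-4$. For an embedding $s$ there is an extension*
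$$\mathbb Z[\pi_1N\smallsetminus1]/rel_s\ \overset{\partial\mathfrak r}{\rightarrowtail}\ \pi_{d-3}(\operatorname{Emb}(S^1,N),s)\ \overset{\iota}{\twoheadrightarrow}\ \pi_{d-3}(\operatorname{Imm}(S^1,N),s),$$
*and $\operatorname{Dax}$ inverts $\partial\mathfrak r$ on the kernel. The subgroup $rel_s$ is generated by $\operatorname{dax}_u(\pi_{d-1}X)$ and the elements $\operatorname{Dax}(\delta_s^{whisk}(c))$ with $c=\mathbf sc\in\pi_{d-2}N$. Here $\delta_s^{whisk}(c)\in\ker p_u$ is the family of arcs produced by dragging $s(e)$ around $c$. It vanishes when $\mathbf s=1$.*

We pass from arcs to circles with the same fibration as [K1].

**Outline.** Section 2 records two consequences. Section 3 proves Theorem A, Corollary B and Theorem 1.1. Section 4 proves Theorem C.

## 2. Applications

Both corollaries are from [K1]. The first is immediate from Theorems 1.1 and C.

**Corollary 2.1.** *For simply connected $X$ and $N$ of dimension $d\ge4$, we have $\pi_{d-3}\mathcal E\cong\pi_{d-2}X$ and $\pi_{d-3}\operatorname{Emb}(S^1,N)\cong\pi_{d-3}N\oplus\pi_{d-2}N$. For $d=4$ these groups are $H_2X$ and $H_2N$.*

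**Corollary 2.2.** *Let $\Phi\in\pi_{d-1}X$ be the class of $\partial\mathbb D^d$, oriented so that its push-off meets a path leaving the ball positively. Then $\operatorname{dax}_u(g\Phi)=(-1)^{d-1}\bar g-g\bar{\mathbf s}$, omitting terms at $1$.*

*Proof.* A path $\gamma$ from the lifted sphere $\tilde\Phi$ to its translate $k\tilde\Phi$ has $\bar\lambda(g\Phi,\gamma)=g-g\bar k$, omitting terms at $1$. Substitute $k=\mathbf s$ and $k=g$ in Corollary B(v). ∎

## 3. Knotted arcs

We use two standard tools, for arcs and circles alike.

**(T) Transversality** (the multijet theorem [GG, §II.4]). Among curves in a $d$-manifold, having a double point is a condition of codimension $d-2$. A vanishing derivative, parallel tangents at a double point, and a second pair of identified parameters all have higher codimension. Thus the inclusion of embeddings into all curves is bijective on $\pi_n$ for $n\le d-4$ and onto for $n=d-3$. The inclusion of immersions is bijective on $\pi_n$ for $n\le d-3$.

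**(E) Isotopy extension** ([Ce], [P]). Isotopies of a compact submanifold of the interior extend to ambient isotopies, and restricting embeddings to such a submanifold is a fibration. We combine this with the usual shrinking equivalences: embedded balls are weakly equivalent to frames, and disjoint embedded intervals to unit vectors at distinct points.

### 3.1. The Dax invariant

Let $P,Q\in\partial\tilde X$ have distinct images in $X$. Let $\mathcal P(P,Q)$ be the space of continuous paths from $P$ to $Q$ that meet $\partial\tilde X$ only at their ends. Take a compact oriented $(d-2)$-manifold $Z$ and a map $F\colon Z\to\mathcal P(P,Q)$ such that $F_z$ projects to an injective path in $X$ for $z\in\partial Z$. For $h\in\pi\smallsetminus1$ consider the equation
$$F_z(t_1)=hF_z(t_2),\qquad z\in Z,\quad 0\le t_1\le t_2\le1.\tag{2}$$

There are no solutions on the boundary of this compact $d$-dimensional domain. On the face $t_1=t_2$ this holds because $h$ has no fixed points, and on the other faces it holds by our assumptions. So the intersection number $n_h$ of the map $(F_z(t_1),hF_z(t_2))$ with the diagonal of $\tilde X\times\tilde X$ is defined, and is invariant under homotopies through such families. We coorient the diagonal so that transverse solutions have the sign (1).

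By compactness only finitely many $n_h$ are nonzero. Put $\operatorname{Dax}(F)=\sum_{h\ne1}n_hh$. For a generic family in $\mathcal M$ lifted from $\tilde x_-$, the solutions of (2) are the double points with loop $h$, so this extends the definition in Section 1.1. The count is additive under stacking of families, so it gives homomorphisms on $\pi_{d-2}$. Translating (2) by $g\in\pi$ gives
$$\operatorname{Dax}(gF)=g\operatorname{Dax}(F)\bar g.\tag{3}$$

### 3.2. Formulae

Using a collar, $\mathcal P(P,Q)$ is equivalent to the connected H-space $\Omega\tilde X$. Hence a map $F\colon S^{d-2}\to\mathcal P(P,Q)$ is determined up to free homotopy by the class $a\in\pi_{d-1}\tilde X=\pi_{d-1}X$ that it sweeps out, oriented by $(z,t)$. Write $D(a;P,Q)=\operatorname{Dax}(F)$, and let $[P,P']$ denote any path in $\tilde X$ from $P$ to $P'$.

**Lemma 3.1.** $D(a;P,Q)-D(a;P',Q')=\bar\lambda([P,P'],a)+\bar\lambda(a,[Q',Q])$.

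*Proof.* Represent $a$ by a sphere $A$ in the interior of $\tilde X$, viewed as a family of loops $A_z$ at a point $y$. Choose paths $\alpha$ from $P$ to $y$ and $\beta$ from $y$ to $Q$. By general position $A$ misses $hy$ for all $h\ne1$, and $\alpha\cup\beta$ misses its nontrivial translates, since $d\ge3$.

Compute with $F_z=\alpha\cdot A_z\cdot\beta$. No solution of (2) has a parameter at a junction, so the count splits according to the factors containing $t_1$ and $t_2$. Only the pairs $(\alpha,A)$, $(A,A)$ and $(A,\beta)$ occur. For the first and the last, (1) reads
$$\det(-\partial_zA,\dot\alpha,\dot A)=\det(\dot\alpha,\partial_zA,\dot A)\qquad\text{and}\qquad\det(\partial_zA,\dot A,\dot\beta).$$
These are the signs in $\langle\alpha,hA\rangle$ and $\langle A,h\beta\rangle$. Therefore
$$D(a;P,Q)=\bar\lambda(\alpha,A)+m(A)+\bar\lambda(A,\beta),$$
where $m(A)$ depends only on $A$. Subtract the same identity for $P',Q'$. ∎

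*Proof of Theorem A and Corollary B.* Let $P=\tilde x_-$, and let $Q$ and $Q_-$ be the ends of the lifts of $u$ and $u_-$. Then
$$\operatorname{dax}_u=D(\,\cdot\,;P,Q),\qquad\operatorname{dax}_{gu}=D(\,\cdot\,;P,gQ),\qquad\operatorname{dax}=D(\,\cdot\,;P,Q_-).$$
Inside $\bar\lambda$ we may replace $Q_-$ by $P$, as they are joined in $\partial\tilde X$. So the lemma gives (I), and hence (ii). By (3) it also gives
$$D(ga;P,R')-gD(a;P,R)\bar g=D(ga;P,R')-D(ga;gP,gR)=\bar\lambda(g,ga)+\bar\lambda(ga,[gR,R']).$$
The choices $(R,R')=(Q_-,Q_-)$, $(Q,gQ)$ and $(Q,Q)$ are (II), (iii) and (iv).

If $a$ has an embedded representative, push it off an open collar of $\partial X$, and take for $\alpha\cdot\beta$ a short arc from $P$ to $Q_-$ through that collar. Then (2) has no solutions, so $\operatorname{dax}(a)=0$. Now (i) and (v) follow from (I) and (II). ∎

### 3.3. Meridians

From now on $d\ge4$, and $G=\pi_{d-2}(\mathcal M,\mathcal E,u)$.

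Call $f\in\mathcal M$ *nodal* if it is an immersion homotopic to $u$ with a single double point $f(t_1)=f(t_2)$, $t_1<t_2$, at which the tangents are independent. A *meridian* of $f$ is a small smooth $(d-2)$-disc of arcs $F_z$ with $F_0=f$, for which (1) is positive at the double point. A *tether* is a path in $\mathcal E$ from $u$ to the boundary of this disc. A tethered meridian defines an element of $G$.

In a chart centred at the double point, the map $(x_1,x_2,w)\mapsto f(t_1+x_1)+f(t_2+x_2)+w$, with $w$ in a complement of the two tangents, is a local diffeomorphism. So there is a small ball $B$ with oriented coordinates $(x_1,x_2,w)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}$, which $f$ meets only in the two strands
$$f(t_1+x)=(x,0,0),\qquad f(t_2+x)=(0,x,0).$$
Let $\rho\colon[0,1]\to[0,1]$ be a bump function with small support, equal to $1$ near $t_1$. Write $K+w\rho$ for the arc obtained from $K$ by adding $\rho(t)w$ to its last coordinate. The *standard meridian* is $w\mapsto f+w\rho$, $|w|\le\epsilon$.

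**Lemma 3.2.** *Tethered meridians generate $G$. Each equals a tethered standard meridian of the same nodal arc, for any prescribed $B$ and $\rho$ and all small $\epsilon$.*

*Proof.* By (T), a generic representative $\mathbb D^{d-2}\to\mathcal M$ leaves $\mathcal E$ only on a finite set $S$, where its values are nodal and (1) is nonzero. The group
$$\pi_{d-2}(\mathbb D^{d-2},\mathbb D^{d-2}\smallsetminus S)\cong\pi_{d-3}(\mathbb D^{d-2}\smallsetminus S)$$
is generated by small discs about the points of $S$, joined to the basepoint and oriented as we please. Writing the class of the identity map in these generators proves the first claim.

For $K$ close to $f$, the projections of its two strands to the $(x_1,x_2)$-plane cross exactly once. Let $\eta(K)\in\mathbb R^{d-2}$ be the $w$-coordinate of the first strand minus that of the second, at this crossing. Then $K$ is embedded if and only if $\eta(K)\ne0$, and $\eta(K+w\rho)=\eta(K)+w$.

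Given a meridian $F$, shrink it and consider the homotopy
$$F_{\tau z}+\big(\eta(F_z)-\eta(F_{\tau z})\big)\rho,\qquad 0\le\tau\le1.$$
It keeps $\eta$ constant and joins $F_z$ to $f+\eta(F_z)\rho$. The Jacobian of $z\mapsto\eta(F_z)$ at $0$ is (1), which is positive. So the latter family is an orientation-preserving reparametrisation of the standard meridian near its centre. ∎

**Lemma 3.3.** *The class of a tethered meridian depends only on the loop of its double point.*

*Proof.* Take tethered meridians of nodal arcs $f_0$ and $f_1$ with the same loop $g$. Moving a meridian by an isotopy of $X$ or of $[0,1]$, fixed near the boundary, preserves its class if we extend the tether by the trace of the isotopy.

*Step 1: match the double points.* Reparametrise so that $t_1,t_2$ are the same for both arcs, and choose coordinate balls of equal radius. By (E) and the connectedness of $SO(d)$, an ambient isotopy carries the second ball, with its coordinates, onto the first. Its centre may follow any prescribed homotopy class of paths. So we may assume that the arcs share the ball $B$ and that their lifts satisfy $\tilde f_0(t_1)=\tilde f_1(t_1)$. Since $\tilde f_i(t_2)=\bar g\tilde f_i(t_1)$, the lifts also agree at $t_2$.

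By Lemma 3.2 we may take both meridians standard, with the same $\rho$ and $\epsilon$. As $S^{d-3}$ is connected, we may let the tethers end at $K_i=f_i+v\rho$, for one vector $v$ with $|v|=\epsilon$. Together the tethers form an isotopy $K_\tau$ from $K_0$ to $K_1$. It suffices to deform the first meridian to the second, keeping its boundary in $\mathcal E$, while its basepoint follows $K_\tau$. We are free to change $K_\tau$ by a homotopy in $\mathcal E$ fixing its ends.

*Step 2: freeze the two strands.* Let $U=f_0^{-1}(B)=f_1^{-1}(B)$, a union of two intervals. Then $K_\tau|_U$ is a loop in $\operatorname{Emb}(U,\operatorname{int}X)$. By shrinking, this space is equivalent to an $S^{d-1}\times S^{d-1}$-bundle over the complement of the diagonal in $(\operatorname{int}X)^2$. The diagonal has codimension $d\geq3$, so evaluation at $t_1,t_2$ identifies the fundamental group with $\pi\times\pi$. Our loop is trivial, because by Step 1 the tracks of $t_1$ and $t_2$ lift to closed loops. By homotopy lifting (E), we may assume that $K_\tau|_U$ is independent of $\tau$.

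*Step 3: clear the segment between them.* Let $\ell=\{(0,0)\}\times[0,v]\subset B$ be the segment from $K_0(t_2)$ to $K_0(t_1)$. The map $(\tau,t)\mapsto K_\tau(t)$, for $t\notin\operatorname{int}U$, has a compact $2$-dimensional domain, and misses $\ell$ on its boundary. Since $2+1<d$, after a small perturbation it misses $\ell$ altogether. It then misses a neighbourhood $W$ of $\ell$.

*Step 4: carry the meridian along.* The two meridians are $w\mapsto K_i+(w-v)\rho$. In this formula, shrink the ball $|w|\le\epsilon$ to a thin compact convex neighbourhood $C$ of $0$ with $v\in\partial C$. Then deform $\rho$ linearly to a narrower bump function $\sigma$ about $t_1$, supported where $\rho=1$.

Neither change affects the classes. The value at $w=v$ stays $K_i$. The first strand stays a graph over the $x_1$-axis with height $w$ at $x_1=0$, so it meets the second strand only when $w=0$.

If $C$ is thin enough and $\sigma$ narrow enough, the part of the arc that moves with $w$ lies in $W$. Then
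$$K_\tau+(w-v)\sigma,\qquad w\in C,\quad0\le\tau\le1,$$
is embedded whenever $w\ne0$. This is the required deformation. ∎

*Proof of Theorem 1.1.* Every $g\in\pi$ is the loop of a nodal arc. Indeed, take a path in $\tilde X$ with the same ends as the lift of $u$, passing through interior points $gy$ and $y$ in this order and otherwise generic, and project it. Its meridians can be tethered, since homotopic embeddings are isotopic by (T). By Lemma 3.3 they define a single class $\mathfrak r(g)$, and by Lemma 3.2 these classes generate $G$.

The group $\pi_1(\mathcal E,u)$ acts on $G$ by changing tethers, so it acts trivially. Hence even for $d=4$ the subgroup $\partial G$ is central, and $G$ is abelian by the identity $xyx^{-1}=(\partial x)\cdot y$ in a relative $\pi_2$.

Next we show that $\mathfrak r(1)=0$. Take an arc homotopic to $u$ that is embedded apart from one cusp, given in local coordinates by $x\mapsto(x^2,x^3,0)$. With an even bump function $\chi$ equal to $1$ near $0$, unfold it to
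$$k_{\mu,w}(x)=\big(x^2,\ x^3-\mu\chi(x)x,\ \chi(x)xw\big),\qquad(\mu,w)\in\mathbb R\times\mathbb R^{d-2}\text{ small}.$$
Only parameters $\pm x$ can be identified, so this arc is embedded unless $w=0$ and $\mu\ge0$. For fixed $\mu>0$ the disc $w\mapsto k_{\mu,w}$ is, up to orientation, a meridian with trivial loop. Making $\mu$ negative moves it into $\mathcal E$, with its boundary in $\mathcal E$ throughout. So $\mathfrak r(1)=0$.

Thus $\mathfrak r$ extends to a surjective homomorphism $\mathbb Z[\pi\smallsetminus1]\to G$. A meridian has exactly one double point, which is positive, so $\operatorname{Dax}\circ\,\mathfrak r=\mathrm{id}$. Both maps are therefore isomorphisms. The extension follows from the exact sequence of the pair $(\mathcal M,\mathcal E)$ and (T). ∎

## 4. Knotted circles

By (T), we may replace $\operatorname{Imm}(S^1,N)$ by the free loop space $\Lambda N$ when computing $\pi_n$ for $n\le d-3$.

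### 4.1. Immersed circles

*Proof of Theorem C(I).* Consider the evaluation fibration $\Omega N\to\Lambda N\to N$. Dragging the basepoint of $s$ around a family of loops $\gamma_z$ gives the family $\gamma_z\cdot s\cdot\gamma_z^{-1}$. So $\pi_1N$ acts on $\pi_0\Omega N$ by conjugation. If $\gamma_z$ represents $c\in\pi_{n+1}N$ with $n\ge1$, then $\gamma_z\cdot(s\cdot\gamma_z^{-1}\cdot s^{-1})$ represents $c-\mathbf sc$. After translating the fibre by $s^{-1}$, the connecting map is therefore $1-\mathbf s$.

The long exact sequence now gives the components and the extension. When $\mathbf s=1$, the section of $\Lambda N\to N$ by constant loops splits it. ∎

### 4.2. Reducing circles to arcs

Let $J=s^{-1}(\mathbb D^d)$. By (E), restriction to $J$ is a fibration $\operatorname{Emb}(S^1,N)\to\operatorname{Emb}(J,N)$, whose base is equivalent to the unit tangent bundle $SN$. Its fibre $\mathcal F$ consists of the knots that agree with $s$ on $J$.

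As usual, we may require arcs in $X$ to agree with $u$ to infinite order at their ends, without changing the weak homotopy type of $\mathcal E$. Then $\mathcal E$ is the subspace of knots in $\mathcal F$ that meet $\mathbb D^d$ only in $s(J)$.

The inclusion $\mathcal E\subset\mathcal F$ is a weak equivalence. Indeed, a compact family in $\mathcal F$ meets a sufficiently thin ellipsoid with axis $s(J)$ only in $s(J)$. So the flow of the vector field $(0,x_2,\dots,x_d)$, cut off just outside $\mathbb D^d$, eventually carries the family into $\mathcal E$. The forward flow preserves both $\mathcal F$ and $\mathcal E$.

For $n\le d-2$ we have $\pi_nSN\cong\pi_nN\cong\pi_nX$. Comparing our fibration with $\Lambda N\to\operatorname{Map}(J,N)\simeq N$ gives a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
\pi_{d-2}N&\xrightarrow{\ \delta\ }&\pi_{d-3}\mathcal E&\xrightarrow{\ j\ }&\pi_{d-3}\operatorname{Emb}(S^1,N)&\longrightarrow&\pi_{d-3}N\\
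\big\Vert&&\big\downarrow{\scriptstyle p_u}&&\big\downarrow{\scriptstyle\iota}&&\big\Vert\\
\pi_{d-2}N&\xrightarrow{1-\mathbf s}&\pi_{d-2}N&\longrightarrow&\pi_{d-3}\Lambda N&\longrightarrow&\pi_{d-3}N.
\end{array}$$
The connecting map $\delta$ drags $s(e)$ around a class $c$. By definition, $\delta_s^{whisk}$ is its restriction to $\ker(1-\mathbf s)$.

### 4.3. Computing the kernel

*Proof of Theorem C(II).* By (T), $\iota$ is bijective in degrees $n\le d-4$ and onto in degree $d-3$.

Let $x\in\ker\iota$ have degree $d-3$. Its image in $\pi_{d-3}N$ vanishes, so $x=j(y)$. Exactness of the bottom row gives $p_u(y)=c-\mathbf sc$ for some $c$. Then $y\,\delta(c)^{-1}$ lies in $\ker p_u$ and also maps to $x$. So $j\colon\ker p_u\to\ker\iota$ is onto, with kernel
$$\ker p_u\cap\operatorname{im}\delta=\{\delta(c)\mid c=\mathbf sc\}.$$
By Theorem 1.1, $\operatorname{Dax}$ and $\partial\mathfrak r$ therefore induce inverse isomorphisms between $\ker\iota$ and $\mathbb Z[\pi_1N\smallsetminus1]/rel_s$.

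Finally, let $\mathbf s=1$. Every map $S^{d-2}\to N$ lifts to the bundle of orthonormal $2$-frames, whose fibre is $(d-3)$-connected. The small round circles spanned by these frames form a sphere of knots. By (T) it lies in the component of $s$, and its evaluation at $e$ is homotopic to the given map. So $\pi_{d-2}(\operatorname{Emb}(S^1,N),s)\to\pi_{d-2}N$ is onto, and $\delta=0$ by exactness. ∎

**Remark 4.1.** The proofs of Theorems 1.1 and C also apply to nonorientable manifolds. Orient $\tilde X$, and use its orientation at the lifted point $\tilde f(t_1)$ both for the sign (1) and for the coordinates on $B$.

## References

[Ce] J. Cerf, *Topologie de certains espaces de plongements*, Bull. Soc. Math. France 89 (1961), 227–380.

[Ch] J. C. Cha, *A homological approach to Dax invariants*, arXiv:2610.30837.

[D] J.-P. Dax, *Étude homotopique des espaces de plongements*, Ann. Sci. École Norm. Sup. (4) 5 (1972), 303–377.

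[G] D. Gabai, *Self-referential discs and the light bulb lemma*, Comment. Math. Helv. 96 (2021), 483–513.

[GG] M. Golubitsky and V. Guillemin, *Stable mappings and their singularities*, Graduate Texts in Mathematics 14, Springer, 1973.

[K1] D. Kosanović, *On homotopy groups of spaces of embeddings of an arc or a circle: the Dax invariant*, arXiv:2111.03041.

[K2] D. Kosanović, *Dancing circles*, arXiv:2610.33867.

[KT] D. Kosanović and P. Teichner, *A space level light bulb theorem in all dimensions*, arXiv:2105.13032.

[P] R. S. Palais, *Local triviality of the restriction map for embeddings*, Comment. Math. Helv. 34 (1960), 305–312.

[S] S. Smale, *Regular curves on Riemannian manifolds*, Trans. Amer. Math. Soc. 87 (1958), 492–512.

[T] V. G. Turaev, *Intersections of loops in two-dimensional manifolds*, Mat. Sb. 106 (1978), 566–588.

[V] V. A. Vassiliev, *On invariants and homology of spaces of knots in arbitrary manifolds*, MSRI preprint 1997-024.
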